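\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sg}{\operatorname{sg}}

\begin{document}

\title{A duality between $q$-multiplicities in tensor products and parabolic $q$-multiplicities of weights in arbitrary rank}
\author{Claude}
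\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the one-dimensional sums of nonexceptional affine type attached to any sequence of rectangles are parabolic Kostka--Foulkes polynomials for a Howe dual root system, with no assumption on the rank. Outside type $A$ such a duality was known in large rank, and in finite rank for columns in types other than $B_n^{(1)}$ and $D_n^{(1)}$. In types $C_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$ we obtain a closed formula for every tensor product of Kirillov--Reshetikhin crystals. In types $B_n^{(1)}$ and $D_n^{(1)}$ we reduce an arbitrary tensor product to its spin factors.
\end{abstract}

\section{Introduction}

A tensor product $B$ of Kirillov--Reshetikhin (KR) crystals $B^{r,s}$ is graded by its energy function. Counting its classical highest weight vertices of weight $\lambda$ by energy gives the one-dimensional sum $X_{B,\lambda}(q)$, a $q$-analogue of a tensor product multiplicity. In type $A$ these polynomials are also $q$-analogues of weight multiplicities. For columns they are Kostka--Foulkes polynomials \cite{NY}, and for general rectangles they are parabolic Kostka--Foulkes polynomials (see \cite{KSS,Sh}).

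For the root systems $B$, $C$ and $D$, the first result of this kind is the duality theorem of Lecouvey \cite{Le}. It identifies certain $q$-multiplicities in tensor products of rows, or of columns, with Kostka--Foulkes polynomials of type $C$ or $D$. The rank must be large, and the weights are translated so far from the origin that only the symmetric group contributes to Lusztig's alternating sum. These $q$-multiplicities were matched with one-dimensional sums in \cite{LS}, and Lecouvey, Okado and Shimozono \cite{LOS} treated arbitrary rectangles, still in large rank. Choi, Kim and Lee \cite{CKL} obtained non-stable Kostka--Foulkes polynomials from subsets of products of column crystals of large rank. The closest result to ours is due to Gerber, Ion, Lecouvey and Lenart \cite{GILL}. Using Koornwinder polynomials, they prove the duality in every rank for products of \emph{columns}, and leave open the types $B_n^{(1)}$ and $D_n^{(1)}$.

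In this paper we remove the hypotheses on the rank and on the shapes at the same time. Consider rectangles of heights $r_1\leq\dots\leq r_N$ and widths $s_1,\dots,s_N$, and let $B$ be the corresponding product of KR crystals of rank $n$. Set
\[
m=s_1+\dots+s_N,\qquad \mu=((n-r_1)^{s_1},\dots,(n-r_N)^{s_N}),\qquad \widehat\lambda=(n-\lambda'_m,\dots,n-\lambda'_1).
\]
Theorem \ref{th1} states that in each of the six nonexceptional families other than $A_n^{(1)}$,
\begin{equation}\label{intro}
X_{B,\lambda}(q)=\sum_{w}\sg(w)\,\mathcal{P}_q\big(w(\widehat\lambda+\rho)-(\mu+\rho)\big).
\end{equation}
Here $w$ runs over the signed permutations of $m$ letters, and $\mathcal{P}_q$ is an explicit $q$-Kostant partition function for the roots outside $GL_{s_1}\times\dots\times GL_{s_N}$. In type $A_{2n-1}^{(2)}$, for instance, the right side is the parabolic Lusztig $q$-analogue of $Sp_{2m}$. In types $B_n^{(1)}$ and $D_n^{(1)}$ the formula is new even for columns.

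We then consider the factors at the end of the Dynkin diagram which do not assemble into rectangles. There are none in types $A_{2n-1}^{(2)}$ and $A_{2n}^{(2)}$. In types $C_n^{(1)}$ and $D_{n+1}^{(2)}$, formula (\ref{intro}) extends to all tensor products once the generating series of $\mathcal{P}_q$ is multiplied by an explicit product of binomials (Theorem \ref{th2}). In types $B_n^{(1)}$ and $D_n^{(1)}$ we express any one-dimensional sum through parabolic Kostka--Foulkes polynomials and the one-dimensional sums of the spin factors alone (Theorem \ref{th3}). We do not obtain a product formula for this spin part, and in type $D_n^{(1)}$ we show that no formula of the same shape exists.

The proof starts from the fermionic formula and sums over the last node of the Dynkin diagram. This leaves sums of type $A$, which are created by Hall--Littlewood vertex operators. Conjugating these operators by an infinite product produces the missing roots of the dual root system. A related conjugation, by skewing operators, was used by Shimozono and Zabrocki \cite{SZ2} in the stable case.

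Section 2 contains the background. In Section 3 we establish the identities for vertex operators, and in Section 4 we reduce the fermionic formula to type $A$. The duality theorems are proved in Section 5, and Section 6 gives some consequences.

\bigskip
\noindent\textbf{Notation:} For partitions $\sigma,\tau$ we write $l(\tau)$ for the length, $m_i(\tau)$ for the multiplicity of $i$, and $\sigma\cup\tau$ for the union of the parts. We set $\pr\sigma\tau=\sum_{i,j}\min(\sigma_i,\tau_j)$, where an integer $k$ stands for the partition $(k)$. For $p\in\mathbb{Z}$ and $k\geq 0$, put
\[
\qb{p+k}{k}_Q=\prod_{j=1}^k\frac{1-Q^{p+j}}{1-Q^j},\qquad (Q)_\tau=\prod_i\prod_{j=1}^{m_i(\tau)}(1-Q^j),\qquad \varphi_Q(u)=\exp\sum_{k\geq1}\frac{u^k}{k(Q^k-1)}.
\]
Thus $\varphi_Q(u)=(1-u)\varphi_Q(Qu)$. We write $[z^\beta]F$ for a coefficient of $F$ and $\CT F$ for its constant term in $z$.

\section{Background on one-dimensional sums and root systems}

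\subsection{Convention for the roots}

We use Kac's labelling of the affine Dynkin diagrams, with the usual lower bounds on $n$; the opposite labellings also studied in \cite{GILL} are not considered. The classical subalgebra $\mathfrak{g}_0$ has nodes $1,\dots,n$, fundamental weights $\omega_a$, Weyl group $W$, and irreducible characters $\chi_\lambda$ in the variables $x_i=e^{\varepsilon_i}$. Let $n^*$ be the node adjacent to $n$, so $n^*=n-2$ in type $D_n^{(1)}$ and $n^*=n-1$ otherwise. For $a<n$ set $\alpha_a=\varepsilon_a-\varepsilon_{a+1}$ and $q_a=t$. The remaining data are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc|cc}
 &\mathfrak{g}_0&\alpha_n&t&q_n&\iota(k)&\jmath(k)&\cD_0&\theta_0(z)\\ \hline
B_n^{(1)}&B_n&\varepsilon_n&q&q&(\lceil\frac k2\rceil,\lfloor\frac k2\rfloor)&(2k)&\{-1\}&1-qz^2\\
C_n^{(1)}&C_n&2\varepsilon_n&q&q&(2k)&(\lceil\frac k2\rceil,\lfloor\frac k2\rfloor)&\{\pm1\}&1\\
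D_n^{(1)}&D_n&\varepsilon_{n-1}+\varepsilon_n&q&q&(k)&(k)&\emptyset&1-qz^2\\
A_{2n-1}^{(2)}&C_n&2\varepsilon_n&q&q^2&(k,k)&(k)&\{\pm1\}&1-qz^2\\
A_{2n}^{(2)}&C_n&\varepsilon_n&q^2&q^2&(k)&(k)&\{\pm1\}&1-qz\\
D_{n+1}^{(2)}&B_n&\varepsilon_n&q^2&q&(k)&(k,k)&\{-1\}&1-qz
\end{array}
\]
Write $q_a=q^{d_a}$. Set $c_a=2$, except that $c_n=1$ in type $A_{2n}^{(2)}$. The simple roots of $\mathfrak{g}_0$ are the $(2/c_a)\alpha_a$. We apply $\iota$ and $\jmath$ to a partition part by part. Since $\min(2i,k)=\min(i,\lceil k/2\rceil)+\min(i,\lfloor k/2\rfloor)$, we have
\begin{equation}\label{adj}
t^{\pr{\sigma}{\iota\tau}}=q_n^{\pr{\jmath\sigma}{\tau}}.
\end{equation}

\subsection{The fermionic formula}

Let $B$ be a tensor product of KR crystals, and let $\nu^a$ be the partition formed by the widths $s$ of its factors $B^{a,s}$. Set $\wt(B)=\sum_a|\nu^a|\omega_a$, and let $\ell=\ell(B)\in\frac12\mathbb{N}$ be the first coordinate of $\wt(B)$.

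A \emph{configuration} is an $n$-tuple of partitions $\pi=(\pi^a)$. Its weight is $\lambda=\wt(B)-\sum_a|\pi^a|\alpha_a$. Let $\partial^a\pi$ be the union of the $\pi^b$ over the neighbours $b$ of $a$, except that $\pi^n$ enters $\partial^{n^*}\pi$ as $\iota\pi^n$ and that $\partial^n\pi=\jmath\pi^{n^*}$. Put
\begin{gather*}
p_i^a=\pr{i}{\nu^a\cup\partial^a\pi}-c_a\pr{i}{\pi^a},\qquad
(\pi|\pi')=\sum_a d_a\big(c_a\pr{\pi^a}{\pi'^a}-\pr{\pi^a}{\partial^a\pi'}\big),\\
M(\pi)=q^{(\pi|\pi)/2}\prod_{a,i}\qb{p_i^a+m_i(\pi^a)}{m_i(\pi^a)}_{q_a}.
\end{gather*}
The form $(\,|\,)$ is symmetric by (\ref{adj}). For large $i$, the number $p_i^a$ is the coefficient of $\omega_a$ in $\lambda$. We call $\pi$ \emph{admissible} if all the $p_i^a$ are nonnegative. The $X=M$ conjecture of \cite{HKOTT,HKOTY}, proved for the nonexceptional types by Okado, Schilling and Scrimshaw \cite{OSS}, asserts that for dominant $\lambda$
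\begin{equation}\label{XM}
X_{B,\lambda}(q)=\sum_{\pi\text{ admissible of weight }\lambda}M(\pi).
\end{equation}
This fixes our normalization of the energy. We set $\chi_B=\sum_\lambda X_{B,\lambda}(q)\chi_\lambda$. We need only two other facts on crystals. At $q=1$, $\chi_B$ is the product of the characters of the factors. In types $C_n^{(1)}$, $D_n^{(1)}$ and $D_{n+1}^{(2)}$, the crystal $B^{n,s}$ is classically irreducible \cite{FOS}.

\subsection{Parabolic Kostka--Foulkes polynomials}

Fix a subset $\cC$ of $\{\pm1\}\setminus\cD_0$. It accounts for spin factors, and is empty in Theorem \ref{th1}. Set
\[
\cD=\cD_0\cup\cC,\qquad \theta(z)=\theta_0(z)\prod_{\zeta\in\cC}(1-\zeta tz),\qquad \rho=(m-1,\dots,1,0)+\tfrac{|\cD|}{2}(1,\dots,1).
\]
Let $\sg$ be the character of the group of signed permutations of $m$ letters which is the signature on $\mathcal{S}_m$, and whose value on a single sign change is $-1$ if $1\in\cD$ and $+1$ otherwise. For a partition $\xi$ with at most $m$ parts and a series $F(z_1,\dots,z_m)$, define
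\[
a^{\cD}_\xi(z)=\sum_w\sg(w)z^{w(\xi+\rho)},\qquad K_\xi[F]=\sum_w\sg(w)\,[z^{w(\xi+\rho)-\rho}]F .
\]
Here $w$ is taken modulo the stabilizer of $\xi+\rho$, which is trivial unless $\cD=\emptyset$ and $\xi_m=0$. Weyl's denominator formula reads $a_0^{\cD}(z^{-1})=z^{-\rho}\Delta(z)$, where
\[
\Delta(z)=\prod_{i<j}(1-z_i/z_j)(1-z_iz_j)\prod_i\prod_{\zeta\in\cD}(1-\zeta z_i).
\]
Given $\mathbf{s}=(s_1,\dots,s_N)$ with sum $m'\leq m$, cut $\{1,\dots,m\}$ into consecutive blocks of sizes $s_1,\dots,s_N,m-m'$. Write $i\prec j$ if $i$ lies in an earlier block than $j$, and set
\[
P_{\mathbf{s}}(z)=\prod_{i\prec j}\frac1{1-tz_i/z_j}\ \prod_{i<j,\ i\leq m'}\frac1{1-tz_iz_j}\ \prod_{i\leq m'}\frac1{\theta(z_i)} .
\]
All such series are expanded in the $z_i/z_{i+1}$ and $z_m$. The coefficients of $P_{\mathbf{s}}$ form the partition function $\mathcal{P}_q$ in (\ref{intro}), whose right side is $K_{\widehat\lambda}[z^\mu P_{\mathbf{s}}]$.

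\subsection{The dual Cauchy identities}

Say that $\cC$ is \emph{adapted} to $\ell$ if $m=\ell-|\cC|/2$ is a nonnegative integer. Consider then the dominant weights $\lambda$ with $\lambda_i\in\ell+\mathbb{Z}$, $\lambda_1\leq\ell$ and $\lambda_n\geq|\cC|/2$. The map
\[
\lambda\mapsto\widehat\lambda=(\ell-\lambda_n,\dots,\ell-\lambda_1)'
\]
is a bijection from these weights to the partitions contained in $(n^m)$.

Outside type $D_n^{(1)}$ exactly one $\cC$ is adapted to $\ell(B)$, and we put $\chi^{\cC}_\lambda=\chi_\lambda$ and $X^{\cC}_{B,\lambda}=X_{B,\lambda}$. In type $D_n^{(1)}$, let $\lambda^-=(\lambda_1,\dots,\lambda_{n-1},-\lambda_n)$ and $\zeta_{\cC}=\prod_{\zeta\in\cC}\zeta$. We put
\[
X^{\cC}_{B,\lambda}=\tfrac12(X_{B,\lambda}+\zeta_{\cC}X_{B,\lambda^-}),\qquad
\chi^{\cC}_\lambda=\chi_\lambda+\zeta_{\cC}\chi_{\lambda^-}\ \text{ if }\lambda_n>0,\qquad \chi^{\cC}_\lambda=\chi_\lambda\ \text{ if }\lambda_n=0.
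\]
In all types the $\chi^{\cC}_\lambda$, for adapted $\cC$, are linearly independent, and $\chi_B=\sum_{\cC,\lambda}X^{\cC}_{B,\lambda}\chi^{\cC}_\lambda$.

Let $\Lambda$ be the ring of symmetric functions in $y_1,y_2,\dots$ over $\mathbb{Q}(q^{1/2})$, completed for the degree. Denote its power sums by $\ps_k$ and set $E(v)=\prod_i(1+vy_i)$. We write $f|_n$ for the specialization $y_i=x_{n+1-i}^{-1}$ for $i\leq n$ and $y_i=0$ for $i>n$. Define $\Theta_\xi\in\Lambda$, depending on $m$ and $\cC$, by
\begin{equation}\label{theta}
\prod_{j=1}^mE(z_j)E(z_j^{-1})=\sum_\xi\Theta_\xi\,\frac{a^{\cD}_\xi(z)}{a^{\cD}_0(z)} .
\end{equation}
The series $\Theta_\xi$ has no term of degree less than $|\xi|$.

\begin{lemma}\label{cauchy}
We have $\Theta_\xi|_n=0$ if $\xi_1>n$, and $\big(\Theta_{\widehat\lambda}\prod_{\zeta\in\cC}E(\zeta)\big)|_n=(x_1\cdots x_n)^{-\ell}\chi^{\cC}_\lambda$.
\end{lemma}

\begin{proof}
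We use the classical dual Cauchy identity
\[
\prod_{i\leq n,\ j\leq m}(x_i+x_i^{-1}+z_j+z_j^{-1})=\sum_{\kappa\subset(m^n)}\frac{a_\kappa^{-\cD}(x)}{a_0^{-\cD}(x)}\,\frac{a^{\cD}_{(n-\kappa'_m,\dots,n-\kappa'_1)}(z)}{a_0^{\cD}(z)}.
\]
It holds for all four sets $\cD$. Indeed, in one variable $a_k^{\cD}/a_0^{\cD}=U_k^{\cD}(z+z^{-1})$, where $U_k^{\cD}$ is monic of degree $k$ and $U_k^{\cD}(-v)=(-1)^kU_k^{-\cD}(v)$. The identity is the Laplace expansion of the Vandermonde determinant $\det(U^{\cD}_k(v_j))$ at the $m+n$ points $z_j+z_j^{-1}$ and $-x_i-x_i^{-1}$.

The specialization of (\ref{theta}) is this identity multiplied by $(x_1\cdots x_n)^{-m}$. Moreover
\[
\prod_{\zeta\in\cC}E(\zeta)|_n=(x_1\cdots x_n)^{-|\cC|/2}\,a_0^{-\cD}(x)/a_0^{-\cD_0}(x).
\]
Finally $a_0^{-\cD_0}(x)$ is the Weyl denominator of $\mathfrak{g}_0$, so Weyl's formula gives $a_\kappa^{-\cD}/a_0^{-\cD_0}=\chi^{\cC}_\lambda$ for $\lambda_i=\kappa_i+|\cC|/2$.
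\end{proof}

\section{Vertex operators and partition functions}

\subsection{Exchange relations}

Let $T_z:\Lambda\to\Lambda[[z]]$ be the algebra morphism $\ps_k\mapsto\ps_k+(1-t^k)(-z)^k$. Equivalently,
\begin{equation}\label{TE}
T_zE(v)=E(v)\,\frac{1-zv}{1-tzv}.
\end{equation}
For a Laurent polynomial $\phi(z_1,\dots,z_s)$ set
\[
\V[\phi]f=\CT\ \phi(z)\prod_{i<j}(1-z_i/z_j)\prod_{i=1}^sE(z_i^{-1})\ T_{z_1}\cdots T_{z_s}f,\qquad \V_\beta=\V[z^\beta].
\]
Up to conjugation of partitions, the $\V_\beta$ are the operators of \cite{SZ1}. The operator $\V_\beta$ is homogeneous of degree $|\beta|$. Since $\prod_iE(z_i^{-1})T_{z_1}\cdots T_{z_s}f$ is symmetric in $z$, the $\V_\beta$ obey the same straightening law as the Schur functions $s_\beta$ of $GL_s$. If $\phi$ and $\phi'$ involve consecutive blocks of variables $I$ and $J$, then (\ref{TE}) gives
\begin{equation}\label{comp}
\V[\phi]\,\V[\phi']=\V\Big[\phi\,\phi'\prod_{i\in I,\,j\in J}(1-tz_i/z_j)^{-1}\Big].
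\end{equation}
On a homogeneous $f$, only finitely many terms of the expansion act nontrivially.

Special cases of the next lemma appear in \cite{SZ1}, and in geometric form in \cite{So}.

\begin{lemma}\label{exch}
Let $h\in\mathbb{Z}$ and $k,s\geq1$.
\begin{enumerate}
\item If $s\leq k$ and $\gamma=(\gamma_1,\dots,\gamma_s)$ is a partition with $\gamma_1\leq k-s+1$, then
\[
\V_{(h^k)}\V_{(h^s)+\gamma}=t^{|\gamma|}\,\V_{(h^s)+\gamma}\V_{(h^k)}.
\]
\item The operators $\V_{(h^k)}$ and $\V_{(h^s)}$ commute, and $\V_{(h^k)}\V_{((h+1)^s)}=t^{\min(k,s)}\V_{((h+1)^s)}\V_{(h^k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1: We use only (\ref{comp}) and the straightening law, so we may take $h=0$. Write $\eta^*=(-\eta_s,\dots,-\eta_1)$. By the Cauchy identity, the left side is
\[
\sum_{\eta,\beta}t^{|\eta|}\,[s_\gamma s_{\eta^*}:s_\beta]\ \V_{(\eta,0^{k-s},\beta)},
\]
where $\eta$ runs over the partitions with at most $s$ parts and $\beta$ over the dominant weights of $GL_s$. A nonzero multiplicity forces $\beta_1\leq\gamma_1-\eta_s$. Suppose $\beta_1>0$. Then $s+\eta_s\leq k+1-\beta_1\leq k$, so the entry of $(\eta,0^{k-s},\beta)$ in position $k+1-\beta_1$ is $0$. As the entry in position $k+1$ is $\beta_1$, the term vanishes by straightening.

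Thus only the $\beta=\delta^*$ with $\delta$ a partition remain, and their multiplicity is the Littlewood--Richardson coefficient $c^\eta_{\gamma\delta}$. In the same way $\V_\gamma\V_{(0^k)}=\sum_{\delta,\eta}t^{|\delta|}c^\eta_{\gamma\delta}\V_{(\eta,0^{k-s},\delta^*)}$. We conclude because $|\eta|=|\gamma|+|\delta|$.

2: For $s\leq k$, take $\gamma=0$ and $\gamma=(1^s)$. The case $s>k$ follows by applying $\beta\mapsto\beta^*$ to all indices, which preserves the straightening law and reverses the order of the blocks in (\ref{comp}).
\end{proof}

For a finite multiset $\mathcal{R}$ of pairs $(h_k,s_k)$ with $h_1\geq h_2\geq\dots\geq1$, set
\[
H_{\mathcal{R}}=\V_{(h_1^{s_1})}\V_{(h_2^{s_2})}\cdots1 .
\]
This is well defined by Lemma \ref{exch}. By (\ref{comp}), the coefficient of $s_{\xi'}$ in $H_{\mathcal{R}}$ is the type $A$ parabolic Kostka--Foulkes polynomial of $\xi$ for the dominant sequence of rectangles $(h_k^{s_k})$. The type $A$ duality therefore takes the following form.

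\begin{proposition}[{\cite{Sh} and \cite[Theorem 2.10]{KSS}}]\label{typeA}
If all $h_k<n$, the coefficient of $s_\lambda$ in $H_{\mathcal{R}}(y_1,\dots,y_n)$ is the fermionic sum (\ref{XM}) for $\bigotimes_kB^{h_k,s_k}$ in type $A_{n-1}^{(1)}$, with all $q_a=t$ and $c_a=2$.
\end{proposition}

When $\mathcal{R}$ consists of the pairs $(1,\tau_i)$ for a partition $\tau$, we write $H_\tau$. By the formula of Kirillov and Reshetikhin \cite{KR}, $H_\tau=t^{\sum_i(i-1)\tau_i}Q'_\tau(y;t^{-1})$, where $Q'_\tau$ is the modified Hall--Littlewood function. The $H_\tau$ form a basis in each degree. By Lemma \ref{exch} and $\V_{(0^k)}1=1$,
\begin{equation}\label{eig}
\V_{(0^k)}H_\tau=t^{\pr k\tau}H_\tau .
\end{equation}
We define commuting square roots $\Y_k$ of these operators by $\Y_kH_\tau=t^{\pr k\tau/2}H_\tau$.

\begin{corollary}\label{sqrt}
Let $s\leq k$, and let $\phi(z_1,\dots,z_s)$ be a polynomial of degree at most $k-s+1$ in each variable. Then $\Y_k\V[\phi(z)]=\V[\phi(t^{1/2}z)]\Y_k$.
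\end{corollary}

\begin{proof}
After straightening we may take $\phi=z^\gamma$ with $\gamma$ as in Lemma \ref{exch}. Then $\V_\gamma$ maps the $t^j$-eigenspace of $\V_{(0^k)}$ into its $t^{j+|\gamma|}$-eigenspace. On these spaces $\Y_k$ acts by $t^{j/2}$ and $t^{(j+|\gamma|)/2}$.
\end{proof}

\subsection{Conjugation by an infinite product}

Define
\[
g=\prod_{i<j}\varphi_t(y_iy_j)\prod_i\psi(y_i),\qquad g_{\cC}=g\prod_{\zeta\in\cC}E(\zeta),
\]
where, in the order of the table, $\psi(y)$ equals
\[
\varphi_q(y),\quad\varphi_q(y^2),\quad1,\quad\varphi_{q^2}(y^2),\quad\varphi_{q^2}(qy)\varphi_{q^4}(y^2),\quad\varphi_q(y).
\]

\begin{lemma}\label{Tg}
We have $T_zg_{\cC}=g_{\cC}\,E(z)\,\theta(z)^{-1}\prod_{\zeta\in\cD}(1-\zeta z)$.
\end{lemma}

\begin{proof}
The logarithm of $\prod_{i<j}\varphi_t(y_iy_j)$ is $\sum_k(\ps_k^2-\ps_{2k})/(2k(t^k-1))$. Under $T_z$ it increases by $\sum_k(t^kz^{2k}-\ps_k(-z)^k)/k$, which is the logarithm of $E(z)/(1-tz^2)$. The product $\prod_i\psi(y_i)$ is multiplied by $\psi(-z)/\psi(-tz)$. In the six types this quotient is
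\[
1+z,\quad(1-z^2)(1-qz^2),\quad1,\quad1-z^2,\quad(1+qz)(1-z^2),\quad(1+z)(1+qz).
\]
This proves the lemma for $\cC=\emptyset$, and (\ref{TE}) gives the general case.
\end{proof}

\begin{proposition}\label{ct}
Let $\phi_k$ be a polynomial in $s_k$ variables for $1\leq k\leq N$. Let $\kappa$ be a partition with at most $m-m'$ parts, and define $\Theta_\kappa$ with $m-m'$ variables $z$. Then
\[
\V[\phi_1]\cdots\V[\phi_N](g_{\cC}\Theta_\kappa)=g_{\cC}\sum_\xi K_\xi[\phi_1\cdots\phi_N\,z^\kappa P_{\mathbf{s}}]\ \Theta_\xi ,
\]
where $\phi_1,\dots,\phi_N,z^\kappa$ are placed on the successive blocks of $z_1,\dots,z_m$.
\end{proposition}

\begin{proof}
For a series $F$, set $\{F\}=g_{\cC}\CT\big(F\Delta\prod_jE(z_j)E(z_j^{-1})\big)$. By (\ref{theta}) we have $\{F\}=g_{\cC}\sum_\xi K_\xi[F]\Theta_\xi$. In particular $\{z^\kappa\}=g_{\cC}\Theta_\kappa$.

Suppose that $F$ involves $z_{s+1},\dots,z_m$, and apply $T_{z_s},\dots,T_{z_1}$ to $\{F\}$ in turn. Each $T_{z_i}$ multiplies $g_{\cC}$ by the factor of Lemma \ref{Tg}. It also acts by (\ref{TE}) on the $E(z_j)$ with $j>i$ and on the $E(z_j^{-1})$ with $j>s$. The numerators so obtained, together with the product $\prod_{i<j\leq s}(1-z_i/z_j)$ in $\V[\phi]$, complete $\Delta(z_{s+1},\dots,z_m)$ to $\Delta(z_1,\dots,z_m)$. Hence
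\[
\V[\phi]\{F\}=\Big\{\phi F\prod_{i\leq s<j}\frac1{1-tz_i/z_j}\prod_{i<j,\ i\leq s}\frac1{1-tz_iz_j}\prod_{i\leq s}\frac1{\theta(z_i)}\Big\},
\]
and the result follows by induction on $N$.
\end{proof}

\section{Reduction of the fermionic formula to type $A$}

Proposition \ref{quot} below rests on two properties, conjectured in \cite{HKOTY}, of the sum of $M(\pi)$ over all configurations of a given weight. Its equality with the sum over admissible configurations is proved in \cite{DFK,Lin1,Lin2} outside type $A_{2n}^{(2)}$. Its factorization and antisymmetry are due to Mozgovoy \cite{Mo} in the simply laced case, where Proposition \ref{hua} is a case of Hua's formula \cite{Hua}. We give direct proofs valid in all the types we need.

\subsection{Sums attached to one node}

Fix a node $a$ and write $Q=q_a$, $c=c_a$. A bar denotes the substitution $q\mapsto q^{-1}$. Set
\[
r_\sigma(u)=\sum_\tau\frac{Q^{\pr\sigma\tau-c\pr\tau\tau/2}}{(Q^{-1})_\tau}\,u^{|\tau|}.
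\]

\begin{lemma}\label{one}
We have $r_\emptyset=\varphi_Q(u)$ if $c=2$, and $r_\emptyset=\varphi_{q^2}(qu)\varphi_{q^4}(u^2)$ if $c=1$. Consequently $r_\emptyset\overline{r_\emptyset}=1-u^{2/c}$. The quotient $f_\sigma=r_\sigma/r_\emptyset$ is a polynomial satisfying $f_\sigma(u)=u^{2|\sigma|/c}f_\sigma(1/u)$.
\end{lemma}

\begin{proof}
Let $c=2$. The argument is classical (compare \cite{CL}). The coefficients are rational in $Q$, so we may take $Q$ prime. Let $A_\tau$ be the abelian $Q$-group of type $\tau$. The coefficient of $u^{|\tau|}$ in the summand is $|\mathrm{Hom}(A_\sigma,A_\tau)|/|\mathrm{Aut}A_\tau|$. Sorting the injections of a fixed group $A_\eta$ by their cokernel gives
\[
\sum_\tau\frac{|\mathrm{Inj}(A_\eta,A_\tau)|}{|\mathrm{Aut}A_\tau|}u^{|\tau|}=\sum_\delta\frac{|\mathrm{Ext}^1(A_\delta,A_\eta)|}{|\mathrm{Hom}(A_\delta,A_\eta)|\,|\mathrm{Aut}A_\delta|}u^{|\eta|+|\delta|}=u^{|\eta|}r_\emptyset ,
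\]
since $\mathrm{Ext}^1$ and $\mathrm{Hom}$ have the same order. Now sort the homomorphisms from $A_\sigma$ by their kernel. We find that $[u^j]f_\sigma$ is the number of subgroups of index $Q^j$ in $A_\sigma$, and the symmetry follows by duality. Taking $\sigma=(s)$ with $s\to\infty$ gives $r_\emptyset(Qu)=r_\emptyset(u)/(1-u)$, so $r_\emptyset=\varphi_Q$.

Let $c=1$, so that the type is $A_{2n}^{(2)}$ and $Q=t=q^2$. Start from the identity \cite[III.5, Example 1]{Mac} for Hall--Littlewood polynomials,
\[
\sum_\tau P_\tau(y;t^{-1})=\prod_i\frac1{1-y_i}\prod_{i<j}\frac{1-t^{-1}y_iy_j}{1-y_iy_j},
\]
and substitute $\ps_k\mapsto q^k\ps_k/(t^k-1)$. Since $\pr\tau\tau=\sum_i(2i-1)\tau_i$, we obtain
\[
\sum_\tau\frac{t^{-\pr\tau\tau/2}}{(t^{-1})_\tau}H_\tau=\exp\sum_k\frac1k\Big(\frac{q^k\ps_k}{t^k-1}+\frac{\ps_k^2}{2(t^k-1)}-\frac{\ps_{2k}}{2(t^k+1)}\Big)=g .
\]
Apply $\prod_i\V_{(0^{\sigma_i})}$ and put $y=(u,0,0,\dots)$, so that $H_\tau$ becomes $u^{|\tau|}$. By (\ref{eig}) the left side becomes $r_\sigma(u)$. By Proposition \ref{ct} the right side becomes $\psi(u)$ times a linear combination of the coefficients in $z$ of $\prod_{j=1}^{|\sigma|}(1+(z_j+z_j^{-1})u+u^2)$. These coefficients have the required symmetry.
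\end{proof}

For any integers $p_i$, the $q$-binomial theorem gives
\begin{equation}\label{split}
\prod_i\qb{p_i+m_i(\tau)}{m_i(\tau)}_Q=\sum_{\tau=\eta\cup\delta}\frac{Q^{\sum_ip_im_i(\eta)}}{(Q^{-1})_{\eta}\,(Q)_{\delta}} .
\end{equation}
Given partitions $\sigma,\kappa$, set $p_i(\tau)=\pr i{\sigma\cup\kappa}-c\pr i\tau$ and
\[
Z_{\sigma,\kappa}(\tau)=Q^{c\pr\tau\tau/2-\pr{\kappa}\tau}\prod_i\qb{p_i(\tau)+m_i(\tau)}{m_i(\tau)}_Q .
\]

\begin{lemma}\label{mixed}
\begin{enumerate}
\item The sum $\sum_{|\tau|=L}Z_{\sigma,\kappa}(\tau)$, taken to be $0$ for $L<0$, changes sign under $L\mapsto\frac2c(|\sigma|+|\kappa|+1)-L$.
\item Fix $k\geq1$, $L\geq0$ and a partition $\delta$ with all parts $>k$. Let $\eta$ run over the partitions of $L$ with all parts $\leq k$. The numbers $p_k=p_k(\delta\cup\eta)$ and $p_{k+1}=p_{k+1}(\delta\cup\eta)$ do not depend on $\eta$. If $p_k<0\leq p_{k+1}$, then $\sum_\eta Z_{\sigma,\kappa}(\delta\cup\eta)=0$.
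\end{enumerate}
\end{lemma}

\begin{proof}
1: Insert (\ref{split}). The exponent of $Q$ becomes $\big(\pr\sigma\eta-\frac c2\pr\eta\eta\big)-\big(\pr\kappa\delta-\frac c2\pr\delta\delta\big)$. Hence
\[
\sum_\tau Z_{\sigma,\kappa}(\tau)u^{|\tau|}=r_\sigma\overline{r_{\kappa}}=(1-u^{2/c})f_\sigma\overline{f_{\kappa}},
\]
and we apply Lemma \ref{one}.

2: Obtain $\tilde\sigma$ and $\tilde\kappa$ by deleting the parts $>k$ of $\sigma$ and $\kappa$, and then adding to the first partition $p_{k+1}+1$ parts $k$ and $-p_k-1$ parts $k+1$. Denote by $\tilde p_i$ the numbers attached to $\tilde\sigma,\tilde\kappa$. The number of added parts is $p_{k+1}-p_k$, which is the number of deleted parts minus $c\,l(\delta)$. Hence $\tilde p_i(\eta)=p_i(\delta\cup\eta)$ for $i\leq k$. So $Z_{\sigma,\kappa}(\delta\cup\eta)$ is $Z_{\tilde\sigma,\tilde\kappa}(\eta)$ times a factor independent of $\eta$. Moreover
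\[
|\tilde\sigma|+|\tilde\kappa|-cL=p_k+(-p_k-1)=-1 .
\]
If a partition $\tau$ of $L$ has largest part $i>k$, then $\tilde p_i(\tau)=-1$, and therefore $Z_{\tilde\sigma,\tilde\kappa}(\tau)=0$. We may thus extend the sum to all partitions of $L$. It then vanishes by part 1, because $L$ is fixed by the reflection.
\end{proof}

\subsection{The graded character as a quotient}

Write $u_a=e^{-\alpha_a}$ and $u^\pi=\prod_au_a^{|\pi^a|}$, and set
\[
R_B=\sum_\pi q^{-(\pi|\pi)/2}\prod_a\frac{q_a^{\pr{\nu^a}{\pi^a}}}{(q_a^{-1})_{\pi^a}}\ u^\pi .
\]
We denote the empty tensor product by $\emptyset$. The next two propositions also hold in type $A_{n-1}^{(1)}$, with the same proofs.

\begin{proposition}\label{quot}
We have $\chi_B=e^{\wt(B)}R_B/R_\emptyset$.
\end{proposition}

\begin{proof}
For any weight $\lambda$, let $\widetilde X_\lambda$ be the sum of $M(\pi)$ over all configurations of weight $\lambda$.

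Fix a node $a$ and the $\pi^b$ for $b\neq a$. Apply (\ref{split}) at each $b\neq a$, writing $\pi^b=\eta^b\cup\delta^b$. By (\ref{adj}), the power of $q$ in each term depends on $\pi^a$ only through $q_a^{c_a\pr{\pi^a}{\pi^a}/2-\pr{\pi^a}{\partial^a\delta}}$. Hence:
\begin{quote}
$(*)$ $M(\pi)$ is a linear combination, with coefficients independent of $\pi^a$, of terms $Z_{\sigma,\kappa}(\pi^a)$ with $\sigma\cup\kappa=\nu^a\cup\partial^a\pi$.
\end{quote}
By Lemma \ref{mixed}(1), $\widetilde X_\lambda$ is antisymmetric for the dot action of each simple reflection. Only finitely many dominant weights are weights of configurations, so Weyl's formula gives
\[
e^{\wt(B)}\sum_\pi M(\pi)u^\pi=\prod_{\alpha>0}(1-e^{-\alpha})\sum_{\lambda\text{ dominant}}\widetilde X_\lambda\chi_\lambda ,
\]
the product being over the positive roots of $\mathfrak{g}_0$. Now apply (\ref{split}) at all nodes. As $\frac12(\pi|\pi)-(\eta|\pi)=\frac12(\delta|\delta)-\frac12(\eta|\eta)$, we get $\sum_\pi M(\pi)u^\pi=R_B\overline{R_\emptyset}$. For $B=\emptyset$ the only dominant weight is $0$, with $\widetilde X_0=1$. Dividing by this case yields
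\[
\sum_{\lambda\text{ dominant}}\widetilde X_\lambda\chi_\lambda=e^{\wt(B)}R_B/R_\emptyset .
\]

It remains to show that the inadmissible configurations of a dominant weight $\lambda$ contribute $0$. Put $\gamma_a=2$ for $a<n$ in type $B_n^{(1)}$ and for $a=n$ in type $C_n^{(1)}$, and $\gamma_a=1$ otherwise. Order the pairs $(a,i)$ by $\gamma_ai$, and then by $a$. Since $\lambda$ is dominant, an inadmissible $\pi$ has a last pair $(a,k)$ with $p_k^a<0$.

Define the class of $\pi$ by replacing the parts $\leq k$ of $\pi^a$ with any partition of the same size having parts $\leq k$. These parts contribute to $\partial^b\pi$ only parts $\leq\lceil\gamma_ak/\gamma_b\rceil$, of fixed total size. So the $p_j^b$ with $\gamma_bj\geq\gamma_ak$ are constant on the class, and all its members have the same last pair. The classes therefore partition the inadmissible configurations of weight $\lambda$. On each class $p_k^a<0\leq p_{k+1}^a$, so it contributes $0$ by $(*)$ and Lemma \ref{mixed}(2).
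\end{proof}

Let $\Phi^+$ be the set of positive roots of the root system with base $\alpha_1,\dots,\alpha_n$. For $\alpha\in\Phi^+$, let $r^\alpha$ be the series $r_\emptyset$ of any node $a$ such that $\alpha_a$ has the same length as $\alpha$.

\begin{proposition}\label{hua}
We have $R_\emptyset=\prod_{\alpha\in\Phi^+}r^\alpha(e^{-\alpha})$.
\end{proposition}

\begin{proof}
Sum first over $\pi^a$. This expresses $R_\emptyset/r^{\alpha_a}(u_a)$ as a combination of the terms $f_{\partial^a\pi}(u_a)\prod_{b\neq a}u_b^{|\pi^b|}$. By Lemma \ref{one}, each of them is invariant under the reflection in $\alpha_a$. The quotient is a power series in the $u_b$, $b\neq a$, with constant term $1$ and coefficients polynomial in $u_a$. Hence its logarithm is invariant too.

The same reflection permutes $\Phi^+\setminus\{\alpha_a\}$. It follows that the coefficients of
\[
\log R_\emptyset-\sum_{\alpha\in\Phi^+}\log r^\alpha(e^{-\alpha})
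\]
form a $W$-invariant function supported on $-\sum_a\mathbb{N}\alpha_a\setminus\{0\}$. This set contains no $W$-orbit, since every orbit sums to zero. So the function vanishes.
\end{proof}

\subsection{Removing the last node}

Let $\mathcal{R}(B,\tau)$ consist of a pair $(n-a,s)$ for each factor $B^{a,s}$ of $B$ with $a<n$, and a pair $(n-n^*,k)$ for each part $k$ of $\iota\tau$. Define
\begin{equation}\label{GB}
G_B=\sum_\tau\frac{q_n^{\pr{\nu^n}\tau-c_n\pr\tau\tau/2}}{(q_n^{-1})_\tau}\,H_{\mathcal{R}(B,\tau)}\in\Lambda .
\end{equation}
By \emph{raising the rank} we mean replacing $n$ by $n+1$ and each $B^{a,s}$ by $B^{a+1,s}$. This changes neither $G_B$ nor $\ell$.

\begin{proposition}\label{exp}
We have $G_\emptyset=g$. The polynomial $\mathsf{x}^{\cC}_{B,\widehat\lambda}=X^{\cC}_{B,\lambda}$ is unchanged when the rank is raised with $\widehat\lambda$ fixed, which defines $\mathsf{x}^{\cC}_{B,\xi}$ for all $\xi$ with at most $m$ parts. These polynomials are the unique coefficients such that
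\[
G_B=\sum_{\cC\text{ adapted}}g_{\cC}\sum_\xi\mathsf{x}^{\cC}_{B,\xi}\,\Theta_\xi .
\]
\end{proposition}

\begin{proof}
In $R_B$, fix $\pi^n=\tau$. The sum over the other nodes is the type $A_{n-1}^{(1)}$ series $R^A$ for the partitions $\nu^a$, $a<n$, with $\iota\tau$ added to $\nu^{n^*}$. Under $|_n$ we have $u_a=y_{n-a+1}/y_{n-a}$, so node $a$ becomes node $n-a$ for the variables $y$. Also
\[
(y_1\cdots y_n)^{\ell}\,e^{\wt(B)}u_n^{|\tau|}=\prod_{(h,s)\in\mathcal{R}(B,\tau)}(y_1\cdots y_h)^s .
\]
Proposition \ref{typeA} and Proposition \ref{quot} in type $A$ thus give $(y_1\cdots y_n)^\ell e^{\wt(B)}R_B=R^A_\emptyset\cdot G_B|_n$.

By Proposition \ref{hua}, $R_\emptyset/R^A_\emptyset=g|_n$. So $G_\emptyset|_n=g|_n$ for all large $n$, whence $G_\emptyset=g$. Proposition \ref{quot} now reads
\[
(G_B/g)|_n=(x_1\cdots x_n)^{-\ell}\chi_B .
\]
By Lemma \ref{cauchy}, this is the specialization of the asserted expansion, and it determines the coefficients with $\xi_1\leq n$ uniquely. Setting $y_{n+1}=0$ in the same identity for rank $n+1$ shows that these coefficients do not change when the rank is raised.
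\end{proof}

\section{The duality theorems}

\subsection{A duality theorem for products of rectangles}

For $1\leq r\leq n^*+1$ we define a crystal $B[r,s]$ whose highest weight is the rectangle $(s^r)$. For $r\leq n^*$ it is $B^{r,s}$. For $r=n^*+1$ it is given by the following table, in which $B^{n,0}$ is omitted.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
A_{2n-1}^{(2)},\ A_{2n}^{(2)}&B_n^{(1)}&C_n^{(1)}&D_n^{(1)}&D_{n+1}^{(2)}\\ \hline
B^{n,s}&B^{n,2s}&B^{n,\lceil s/2\rceil}\otimes B^{n,\lfloor s/2\rfloor}&B^{n-1,s}\otimes B^{n,s}&B^{n,s}\otimes B^{n,s}
\end{array}
\]
From now on we fix $r_1\leq\dots\leq r_N\leq n^*+1$ and $\mathbf{s}=(s_1,\dots,s_N)$, and set
\[
B_0=B[r_1,s_1]\otimes\dots\otimes B[r_N,s_N],\qquad \mu=((n-r_1)^{s_1},\dots,(n-r_N)^{s_N}).
\]
Up to the order of the factors, which does not affect (\ref{XM}), every tensor product of KR crystals has the form $B_0\otimes S$ with $S$ a product of crystals $B^{a,s}$, $a>n^*$.

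\begin{lemma}\label{add}
We have $G_{B_0\otimes S}=\V_{((n-r_1)^{s_1})}\cdots\V_{((n-r_N)^{s_N})}G_S$.
\end{lemma}

\begin{proof}
It suffices to show that $G_{B[r,s]\otimes B}=\V_{((n-r)^s)}G_B$ when all factors of $B$ lie at nodes $\geq r$. We compare the terms of (\ref{GB}).

If $r\leq n^*$, then $n-r\geq h$ for every pair $(h,k)$ of $\mathcal{R}(B,\tau)$, and the claim is the definition of $H_{\mathcal{R}}$.

Let $r=n^*+1$. Outside type $D_n^{(1)}$ we have $H_{\mathcal{R}(B,\tau)}=H_{\iota\tau}$. By (\ref{eig}) and (\ref{adj}), $\V_{(0^s)}$ multiplies it by $q_n^{\pr{\jmath(s)}\tau}$, which amounts to adding $\jmath(s)$ to $\nu^n$. In type $D_n^{(1)}$, Lemma \ref{exch} moves $\V_{(1^s)}$ past the $\V_{(2^{\tau_i})}$ at the cost of a factor $q^{\pr s\tau}$. This adds a part $s$ to both $\nu^{n-1}$ and $\nu^n$.
\end{proof}

\begin{theorem}\label{th1}
Let $m=s_1+\dots+s_N$ and $\cC=\emptyset$. In each of the six types, in every rank $n$, and for every partition $\lambda\subset(m^n)$,
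\[
X_{B_0,\lambda}(q)=K_{\widehat\lambda}[z^\mu P_{\mathbf{s}}].
\]
In type $D_n^{(1)}$ we also have $X_{B_0,\lambda^-}(q)=X_{B_0,\lambda}(q)$.
\end{theorem}

\begin{proof}
Lemma \ref{add}, the equality $G_\emptyset=g$ and Proposition \ref{ct} give $G_{B_0}=g\sum_\xi K_\xi[z^\mu P_{\mathbf{s}}]\Theta_\xi$. Compare with Proposition \ref{exp}. In type $D_n^{(1)}$, the absence of terms with $\cC=\{\pm1\}$ gives the last assertion.
\end{proof}

\begin{example}
In type $B_3^{(1)}$ take $B_0=B^{1,2}\otimes B^{3,2}$ and $\lambda=(2,1,1)$. Then $\mathbf{s}=(2,1)$, $\mu=(2,2,0)$, $\widehat\lambda=(3,2,0)$ and $\rho=(\frac52,\frac32,\frac12)$. The identity contributes $[z_1]P_{\mathbf{s}}=0$, the last sign change contributes $[z_1z_3^{-1}]P_{\mathbf{s}}=q$, and all other terms vanish. So $X_{B_0,\lambda}(q)=q$, which is the value of $M$ on the configuration $((1),(1),(1))$. The sum over $\mathcal{S}_3$ alone gives $0$.
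\end{example}

\noindent\textbf{Remarks}

\noindent(i): In types $A_{2n-1}^{(2)}$ and $A_{2n}^{(2)}$ the theorem covers every tensor product of KR crystals.

\noindent(ii): When all $s_k=1$, outside types $B_n^{(1)}$ and $D_n^{(1)}$, we recover the dualities of \cite{GILL} for Kac's labelling. In those two types the partition function is that of $C_m$, but $\rho$ and $\sg$ are not.

\subsection{A duality theorem for all tensor products in types $C_n^{(1)}$ and $D_{n+1}^{(2)}$}

Let $S=B^{n,\sigma_1}\otimes\dots\otimes B^{n,\sigma_l}$ with $\sigma_1\geq\dots\geq\sigma_l\geq 1$. To each $j$ we attach an integer $b_j$ and a polynomial $\phi_j(z_1,\dots,z_{b_j})$. In type $C_n^{(1)}$ set
\[
b_j=\sigma_j,\qquad\phi_j=\prod_{i<k}(1-q^jz_iz_k).
\]
In type $D_{n+1}^{(2)}$, let $e_j\in\{0,1\}$ be the parity of $\sigma_{j+1}+\dots+\sigma_l$, and set
\[
b_j=\frac{\sigma_j+e_j-e_{j-1}}2,\qquad\phi_j=\prod_{i<k}(1-q^{2j}z_iz_k)\prod_{i>e_j}(1-q^jz_i)\prod_i(1-q^{j+1}z_i)^{e_{j-1}} .
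\]

\begin{theorem}\label{th2}
Let $B=B_0\otimes S$ be of type $C_n^{(1)}$ or $D_{n+1}^{(2)}$, and let $\cC$ be the subset adapted to $\ell(B)$. Then in every rank
\[
X_{B,\lambda}(q)=K_{\widehat\lambda}\big[z^\mu\,\phi_l\cdots\phi_1\,P_{(s_1,\dots,s_N,b_l,\dots,b_1)}\big],
\]
where $z^\mu$ is placed on the first $N$ blocks and $\phi_l,\dots,\phi_1$ on the following ones.
\end{theorem}

\begin{proof}
By Lemma \ref{add} and Propositions \ref{ct} and \ref{exp}, it suffices to prove
\begin{equation}\label{core}
G_S=\V[\phi_l]\cdots\V[\phi_1]\,g_{\cC}.
\end{equation}

\emph{Type $C_n^{(1)}$.} Formula (\ref{GB}) gives $G_S=\Y_{2\sigma_1}\cdots\Y_{2\sigma_l}\,g$. Since $B^{n,s}$ is classically irreducible, Proposition \ref{exp} gives $\Y_{2s}\,g=g\Theta_0$ with $m=s$. By Proposition \ref{ct} this equals $\V[\phi]g$, where
\[
\phi=1/P_{(s)}=\prod_{i<k\leq s}(1-qz_iz_k).
\]
This polynomial has degree $s-1$ in each variable. Take $s=\sigma_l$. Corollary \ref{sqrt} then moves $\V[\phi]$ to the left of the other $l-1$ operators, and replaces $\phi$ by $\phi(q^{(l-1)/2}z)=\phi_l$. Induction on $l$ proves (\ref{core}).

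\emph{Type $D_{n+1}^{(2)}$.} Here $G_S=\Y_{\sigma_1}\cdots\Y_{\sigma_l}\,g$, and $\Y_1g=g_{\{1\}}$ by Proposition \ref{exp}. Let $s\geq1$ and $s+e=2b+e'$ with $e,e'\in\{0,1\}$. We claim that
\begin{equation}\label{base}
\Y_s\Y_1^e\,g=\V[\phi]\,\Y_1^{e'}g,\qquad\phi=\prod_{i<k\leq b}(1-q^2z_iz_k)\prod_{e<i\leq b}(1-qz_i)\prod_{i\leq b}(1-q^2z_i)^{e'} .
\end{equation}
For the subset $\cC$ of size $e'$ and $m=b$ we have $\phi P_{(b)}=(1-qz_1)^{-e}$. By Proposition \ref{ct}, the right side of (\ref{base}) is therefore $g_{\cC}\Theta_0$ if $e=0$, and $g_{\cC}\sum_kq^k\Theta_{(k)}$ if $e=1$. For $e=0$ the claim follows from the irreducibility of $B^{n,s}$.

Let $e=1$. As $\omega_n$ is minuscule, $B^{n,s}\otimes B^{n,1}$ has exactly one classical component for each $\widehat\lambda=(k)$, $0\leq k\leq n$, and no other. Consider the configuration with $\pi^{n-j}=(1^{k-j})$ for $0\leq j<k$ and all other partitions empty. It has this weight and is admissible, with $p_1^a=0$ whenever $\pi^a\neq\emptyset$. Moreover
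\[
\tfrac12(\pi|\pi)=k^2+2\sum_{j<k}j^2-2\sum_{j<k}j(j+1)=k .
\]
So the one-dimensional sum is $q^k$, which proves (\ref{base}).

The polynomial $\phi$ has degree at most $b+e'\leq s-b+1$ in each variable, and $b\leq s$. So Corollary \ref{sqrt} applies to every $\Y_k$ with $k\geq s$ (for $b=0$, $\V[\phi]$ is the identity). Taking $s=\sigma_j$ and $e=e_j$, we get
\[
\Y_{\sigma_1}\cdots\Y_{\sigma_j}\Y_1^{e_j}g=\V[\phi_j]\,\Y_{\sigma_1}\cdots\Y_{\sigma_{j-1}}\Y_1^{e_{j-1}}g .
\]
Using this for $j=l,\dots,1$ proves (\ref{core}).
\end{proof}

\subsection{Spin factors in types $B_n^{(1)}$ and $D_n^{(1)}$}

The next theorem holds in all six types. It is needed in the two types where the previous theorems leave out some tensor products.

\begin{theorem}\label{th3}
Let $B=B_0\otimes S$ be any tensor product of KR crystals, and let $\cC$ be adapted to $\ell(S)$. Put $m=\ell(B)-|\cC|/2$. Then in every rank
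\[
X^{\cC}_{B,\lambda}(q)=\sum_\kappa K_{\widehat\lambda}\big[z^{(\mu,\kappa)}P_{\mathbf{s}}\big]\ \mathsf{x}^{\cC}_{S,\kappa}(q),
\]
where $\kappa$ runs over the partitions with at most $\ell(S)-|\cC|/2$ parts and $|\kappa|\leq|\widehat\lambda|$.
\end{theorem}

\begin{proof}
Expand $G_S$ by Proposition \ref{exp}. Apply Lemma \ref{add} and Proposition \ref{ct} term by term, and compare with the expansion of $G_B$. The monomials of $P_{\mathbf{s}}$ have nonnegative total degree, so the terms with $|\kappa|>|\widehat\lambda|$ vanish.
\end{proof}

\noindent\textbf{Remarks}

\noindent(i): If $S$ is classically irreducible, only $\kappa=0$ occurs. This applies to $S=B^{n,1}$ in type $B_n^{(1)}$, where $\mathsf{x}^{\cC}_{S,0}=1$, and to $S=B^{n,s}$ in type $D_n^{(1)}$, where $\mathsf{x}^{\cC}_{S,0}=\frac12$.

\noindent(ii): Theorem \ref{th2} has no direct analogue in type $D_n^{(1)}$. Take $B=(B^{n,1})^{\otimes3}$ and $\cC=\{1\}$, so that $m=1$ and $K_{(k)}[F]=[z^k]F$ for any power series $F$. We have $\chi_{\omega_n}^2=\sum_{i\geq0}\chi_{(1^{n-2i})}$. Multiply by $\chi_{\omega_n}$ and count $\lambda$ and $\lambda^-$ together. A term with $i\geq1$ contributes once to each $\widehat\lambda=(k)$ with $2i\leq k\leq n$, and the term $i=0$ once to each even $k\leq n$. A series $F$ with $X^{\cC}_{B,\lambda}=K_{\widehat\lambda}[F]$ in all ranks must therefore specialize at $q=1$ to
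\[
\frac{1-z+z^2}{2(1-z)(1-z^2)} .
\]
This vanishes at the primitive sixth roots of unity. Hence $F$ is not a constant times a product of factors $(1\pm q^jz)^{\pm1}$ and $(1\pm q^jz^2)^{\pm1}$. We do not know whether a product formula exists in type $B_n^{(1)}$.

\section{Consequences of the duality}

\subsection{Positive formulas for parabolic Kostka--Foulkes polynomials}

\begin{corollary}
Let $\xi$ and $\mu$ be partitions with at most $m=s_1+\dots+s_N$ parts, with $\mu$ constant on the blocks of $\mathbf{s}$. For each row of the first table and $\cC=\emptyset$, the polynomial $K_\xi[z^\mu P_{\mathbf{s}}]$ is a one-dimensional sum. In particular it is given by the subtraction-free formula (\ref{XM}).
\end{corollary}

\begin{proof}
Choose $n>\max(\xi_1,\mu_1,3)$, let $n-r_k$ be the value of $\mu$ on the $k$-th block, and apply Theorem \ref{th1}.
\end{proof}

Type $A_{2n-1}^{(2)}$ gives a combinatorial formula for all parabolic Lusztig $q$-analogues of $Sp_{2m}$ attached to a dominant character of $GL_{s_1}\times\dots\times GL_{s_N}$. Their positivity was known from Broer's vanishing theorem \cite{Br}.

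\subsection{Comparison with the stable range}

\begin{corollary}
\begin{enumerate}
\item If $2(n-l(\lambda))+|\cD_0|>\sum_kr_ks_k-|\lambda|$, then only $\mathcal{S}_m$ contributes to the sum in Theorem \ref{th1}, and $X_{B_0,\lambda}(q)$ is independent of $n$ in this range.
\item In every rank, with $\mathbf{r}=(r_1^{s_1},\dots,r_N^{s_N})$,
\[
\chi_{B_0}=[z^{\mathbf{r}}]\ P_{\mathbf{s}}(z)\Delta(z)\prod_{j=1}^m\prod_{i=1}^n(1+x_iz_j)(1+x_i^{-1}z_j).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
1: We have $|\widehat\lambda|-|\mu|=\sum_kr_ks_k-|\lambda|$ and $\widehat\lambda_m=n-l(\lambda)$. A sign change lowers the sum of the coordinates of $\widehat\lambda+\rho$ by at least $2\widehat\lambda_m+|\cD_0|$. The corresponding term is then a coefficient of $P_{\mathbf{s}}$ of negative total degree, so it vanishes. The sum over $\mathcal{S}_m$ is unchanged when $(1,\dots,1)$ is added to $\widehat\lambda$ and $\mu$.

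2: Specialize the identity $G_{B_0}=\{z^\mu P_{\mathbf{s}}\}$, and use $x_1\cdots x_n\,z^nE(z)E(z^{-1})|_n=\prod_i(1+x_iz)(1+x_i^{-1}z)$.
\end{proof}

For columns, the sums over $\mathcal{S}_m$ in part 1 are the polynomials $V_{\lambda,\mu}(q)$ and $v_{\lambda,\mu}(q)$ of \cite{Le}, for $\theta_0=1-qz^2$ and $\theta_0=1$ respectively. Part 2 expresses $\chi_{B_0}$ as a polynomial, independent of $n$, in the elementary symmetric functions of the $x_i^{\pm1}$. Thus the stable graded characters of \cite{LOS,LS}, including those of the products of rows considered in \cite{Le}, specialize to the graded characters in every rank.

\end{document}
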